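# ERGODIC ORTHOGONAL CONVOLUTIONS AND MOBILITY EDGES ON FREE PRODUCTS OF GRAPHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subordination functions of a free additive convolution come from infinite orthogonal convolutions of two alternating measures. We develop the spectral theory of such convolutions for a stationary ergodic sequence of measures. Unless all the measures have two-point supports, the absolutely continuous spectrum is exactly the set where a certain harmonic function has positive boundary values. This counterpart of Kotani's theorem leads to an exactly solvable localization transition. On a free product of two finite graphs, not both with two-point spectral measures, we take an independent Cauchy potential depending on the word length. We prove that finitely many mobility edges separate purely absolutely continuous spectrum from pure point spectrum, and we locate them in closed form at every strength of disorder. We also find the exact decay rate of eigenfunctions and the limit law of the spectral density at a mobility edge.

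## 1. Introduction

For a probability measure $\mu$ on $\mathbb R$, let $G_\mu$ be its Cauchy transform, $F_\mu=1/G_\mu$ and $K_\mu(z)=z-F_\mu(z)$. Lenczewski [13] introduced the *orthogonal convolution*, given by $K_{\mu\vdash\nu}=K_\mu\circ F_\nu$, and showed that for compactly supported measures

$$F_{\mu\boxplus\nu}(z)=F_\mu\big(z-K_\nu(z-K_\mu(z-K_\nu(\ldots)))\big).\tag{1.1}$$

Thus the free additive convolution is a periodic member of a much larger family, consisting of the measures

$$\rho=\mu_1\vdash(\mu_2\vdash(\mu_3\vdash\ldots)).\tag{1.2}$$

If every $\mu_n$ has a two-point support, then (1.2) is a Jacobi continued fraction [13, Corollary 8.5]. In general it is a continued fraction whose steps are not Möbius maps.

Two cases are well understood. For alternating sequences we have Belinschi's regularity theory of $\mu\boxplus\nu$ [5]. For ergodic Jacobi fractions we have Kotani's theory [12,18]: the absolutely continuous spectrum is the set where the Lyapunov exponent vanishes, and any independent disorder destroys it.

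In this paper we treat stationary ergodic sequences which do not consist of two-point measures only. To such a sequence we attach a function $\Lambda$ on the upper half-plane, which is harmonic or identically $+\infty$. We prove that, up to null sets,

$$\{E:\ \rho\text{ has positive density at }E\}=\{E:\ \Lambda(E)>0\},\tag{1.3}$$

whereas $\Lambda(E)<0$ means exponential localization. The condition in (1.3) is an inequality, not an equality as in Kotani's theorem. For this reason the absolutely continuous spectrum is stable, even under unbounded random perturbations.

The main application concerns the free product of two finite rooted graphs with spectral distributions $\mu$ and $\nu$. We add to its adjacency operator a potential $v_{|x|}$, where $|x|$ is the length of the word $x$. Suppose that the $v_n$ are independent Cauchy variables of width $\gamma$, and let $F_1,F_2$ be the subordination functions of $\mu\boxplus\nu$. We show that the spectrum is purely absolutely continuous where

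$$s_1s_2\left|\frac{q_1(F_1)\,q_2(F_2)}{p_1(F_1)\,p_2(F_2)}\right|^2(E+i\gamma)>1,\tag{1.4}$$

and pure point elsewhere. Here $s_1,s_2$ are the variances of $\mu,\nu$. The monic polynomials $p_1,p_2$ vanish at the poles of $K_\mu,K_\nu$, and $q_1,q_2$ vanish at their critical points in the lower half-plane. The same inequality describes the absolutely continuous part of the spectral distribution for the quasi-periodic Maryland potential, at every irrational frequency.

Let us compare this with earlier work. On a regular tree, a random potential depending on the distance from the root reduces to a one-dimensional one and leaves no absolutely continuous spectrum [3]. Keller, Lenz and Warzel [10] discovered that on non-regular trees of finite cone type this spectrum survives uniformly small radial potentials. Their result is perturbative and does not locate a transition.

For potentials which are independent at all vertices, Aizenman and Warzel [4] gave criteria in terms of a free energy, and Aggarwal and Lopatto [2] proved the existence of mobility edges on trees of large degree. See also [1] for Lévy matrices, and [16] for closed formulas within the typical medium approximation. Our potentials are radial, and we make no claims about those models. In exchange, we obtain the whole phase diagram and the critical behavior, with no small or large parameter.

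Several of our tools have a history. Lemma 2.1 is a form of Dyakonov's reverse Schwarz–Pick inequality [6], and the integral in it is the one that gives the entropy of a Blaschke product [15]. For finite supports and a fixed real energy, the steps of (1.2) are random Blaschke products. Their interior and boundary attractors were studied by Pujals, Robert and Shub [17] and by González-Tokman and Oldfield [8]. The exact averaging over Cauchy potentials goes back to [14] and [9]. We also use hyperbolic contraction as in [7], spectral averaging as in [19], and Kingman's heavy traffic argument [11].

Section 2 contains the analytic lemmas, and (1.3) is proved in Section 3. In Section 4 we pass to free products of graphs. Formula (1.4) is derived in Section 5, and Section 6 deals with the critical behavior.

## 2. Preliminaries

We shall use the standard facts about the Cauchy transform $G$ of a finite measure $\tau$. The absolutely continuous part of $\tau$ has density $-\pi^{-1}\Im G(E+i0)$. The singular part is carried by the set where $\Im G(E+i\eta)\to-\infty$. Finally, $i\eta G(E+i\eta)\to\tau(\{E\})$ as $\eta\downarrow0$.

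If $\mu$ is compactly supported and is not a point mass, then

$$K_\mu(w)=a+\int\frac{\sigma(dt)}{w-t}.\tag{2.1}$$

Here $a$ is the mean of $\mu$, and $\sigma$ is a compactly supported positive measure whose mass is the variance of $\mu$. The support of $\sigma$ has $d$ points if and only if that of $\mu$ has $d+1$ points. On $\mathbb C^+\cup\mathbb R$ we put

$$m(w)=\int\frac{\sigma(dt)}{|w-t|^2}\in(0,\infty].$$

This function is lower semicontinuous, and $-\Im K_\mu(w)=m(w)\Im w$ on $\mathbb C^+$. Wherever $m$ is finite, (2.1) makes sense, and the Schwarz inequality gives

$$|K_\mu(w)-K_\mu(w')|^2\le|w-w'|^2\,m(w)\,m(w').\tag{2.2}$$

For $w\in\mathbb C^+$ let $P_w(dx)=\pi^{-1}\Im w\,|x-w|^{-2}dx$, and for real $w$ let $P_w=\delta_w$. In both cases $\int e^{itx}P_w(dx)=e^{itw}$ for $t\ge0$. Recall also that $\int\log|x-c|\,P_w(dx)=\log|w-c|$ if $\Im c\le0$.

**Definition 2.1.** The *entropy function* of $\mu$ is

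$$\ell(w)=\int\log m(x)\,P_w(dx)\in(-\infty,\infty],\qquad w\in\mathbb C^+\cup\mathbb R.$$

Its *defect* is $r=\ell-\log m$ on $\mathbb C^+$, with $r=0$ on $\mathbb R$.

**Lemma 2.1.** *We have $r\ge0$. If $\sigma$ is not a point mass, then $r>0$ on $\mathbb C^+$.*

*Proof.* Fix $w\in\mathbb C^+$ and consider the probability measure $\lambda(dt)=\sigma(dt)/(m(w)|w-t|^2)$. By Jensen's inequality,

$$\log\frac{m(x)}{m(w)}=\log\int\frac{|w-t|^2}{|x-t|^2}\,\lambda(dt)\ge2\int\log\frac{|w-t|}{|x-t|}\,\lambda(dt).$$

The right-hand side has integral zero with respect to $P_w(dx)$, so $r(w)\ge0$. Equality would give $|x-t|/|w-t|=|x-t'|/|w-t'|$ for all $t,t'\in\operatorname{supp}\sigma$ and almost all, hence all, real $x$. This forces $t=t'$. ∎

**Lemma 2.2.** *Suppose that $\sigma$ has mass $s$ and is supported by $d$ points $t_1,\ldots,t_d$. Let $p(w)=\prod_i(w-t_i)$, and let $q$ be the monic polynomial of degree $d-1$ whose zeros are those of $K_\mu'$ in the lower half-plane. Then*

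$$\ell(w)=\log\frac{s|q(w)|^2}{|p(w)|^2}.\tag{2.3}$$

*Moreover, $r$ is bounded and continuous on $\mathbb C^+\cup\mathbb R$, and $r(w)\le C\,\Im w$.*

*Proof.* The function

$$N(w)=|p(w)|^2m(w)=\sum_i\sigma(\{t_i\})\prod_{k\ne i}|w-t_k|^2$$

is continuous and positive on $\mathbb C$. On $\mathbb R$ it equals the polynomial $-p^2K_\mu'$, of degree $2d-2$ and with leading coefficient $s$. Hence $N=s|q|^2$ on $\mathbb R$, and (2.3) follows.

Therefore $r=\log(s|q|^2/N)$, which is continuous and tends to zero at infinity. Since $N(x+iy)\ge N(x)$ and $q$ has no real zeros,

$$r(x+iy)\le2\log|q(x+iy)/q(x)|\le Cy.\qquad∎$$

**Lemma 2.3.** *If $\omega:\mathbb C^+\to\mathbb C^+$ is holomorphic, then $P_{\omega(z)}=\int P_{\omega(E+i0)}\,P_z(dE)$.*

*Proof.* For $t\ge0$, the bounded holomorphic function $e^{it\omega}$ is the Poisson integral of its boundary values. So both sides have the same characteristic function. ∎

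**Lemma 2.4.** *Let $Y,Y'$ be identically distributed real random variables. If the negative part of $Y-Y'$ is integrable, then $Y-Y'$ is integrable with mean zero.*

*Proof.* Truncate $Y$ and $Y'$ at $\pm k$. The difference of the truncations has mean zero, and its positive and negative parts increase to those of $Y-Y'$. ∎

## 3. Infinite orthogonal convolutions

Given a sequence $(\mu_n)$, we denote the associated objects by $a_n,\sigma_n,K_n,m_n,\ell_n,r_n$. For $z\in\mathbb C^+$ we put $\eta=\Im z$ and $f_n(w)=z-K_n(w)$.

**Proposition 3.1.** *Assume that $\sigma_n(\mathbb R)\le R$ for all $n$. If $\Im w\ge\eta$, then $f_n\circ\cdots\circ f_N(w)$ converges, as $N\to\infty$, to a point $\omega_n(z)$ independent of $w$. The hyperbolic distance to the limit is at most $C\theta^{N-n}$, where $C$ and $\theta<1$ depend only on $\eta$ and $R$. The sequence $(\omega_n)$ is the only solution in $\mathbb C^+$ of*

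$$\omega_n=z-K_n(\omega_{n+1}).\tag{3.1}$$

*Moreover, $\omega_n$ is the reciprocal Cauchy transform of the weak limit of $\mu_n\vdash(\mu_{n+1}\vdash(\ldots\vdash\mu_N))$.*

*Proof.* The map $f_n$ sends the half-plane $\Im w\ge\eta$ into its intersection with the disc $|w-z+a_n|\le R/\eta$. This set has hyperbolic diameter at most $2R/\eta^2$. On the same half-plane, the hyperbolic derivative of $f_n$ satisfies

$$\frac{|f_n'(w)|\,\Im w}{\Im f_n(w)}\le\frac{m_n(w)\Im w}{\eta+m_n(w)\Im w}\le\frac R{R+\eta^2}.$$

This gives convergence and uniqueness. The choice $w=z$ gives the transforms of the finite convolutions. Their limit is holomorphic and satisfies $|\omega_n-z+a_n|\le R/\eta$, so it is the reciprocal Cauchy transform of a probability measure. ∎

In particular, the measure $\rho$ in (1.2) is well defined by $F_\rho=\omega_1$. Taking imaginary parts in (3.1), we get

$$\Im\omega_n=\eta+m_n(\omega_{n+1})\,\Im\omega_{n+1}.\tag{3.2}$$

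For the rest of this section, $(\mu_n)$ is a stationary ergodic random sequence satisfying two conditions.

**(A)** For a constant $R$, we have $\operatorname{supp}\sigma_n\subset[-R,R]$ and $R^{-1}\le\sigma_n(\mathbb R)\le R$. In addition, $\mathbb E\log(1+|a_1|)<\infty$.

**(B)** With positive probability, the support of $\mu_1$ has at least three points.

Condition (A) implies that

$$\log m_n(w)\ge-C-2\log|w+i|,\qquad w\in\mathbb C^+\cup\mathbb R.\tag{3.3}$$

**Definition 3.1.** The *exponent* of the sequence $(\mu_n)$ is

$$\Lambda(z)=\mathbb E\,\ell_1(\omega_2(z)),\qquad z\in\mathbb C^+.$$

For almost every real $E$ we define $\Lambda(E)$ by the same formula, with $\omega_2(E+i0)$ in place of $\omega_2(z)$. Similarly we define $J=\mathbb E\log|\omega_2+i|$, which is finite on $\mathbb C^+$ by (A).

**Proposition 3.2.** *For $z\in\mathbb C^+$,*

$$\Lambda(z)=\int\Lambda(E)\,P_z(dE),\qquad J(z)=\int J(E)\,P_z(dE).\tag{3.4}$$

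*Consequently, $J(E+i\eta)\to J(E)<\infty$ for almost every $E$. Either $\Lambda=+\infty$ on $\mathbb C^+$, or $\Lambda$ is harmonic and $\Lambda(E+i\eta)\to\Lambda(E)$ for almost every $E$.*

*Proof.* Apply Lemma 2.3 to the nonnegative functions $\log|x+i|$ and $\log m_1(x)+C+2\log|x+i|$, and take expectations. The rest is Fatou's theorem on Poisson integrals. ∎

**Theorem 3.3.** *For almost every $E$, the limits $w_n=\omega_n(E+i0)$ almost surely exist and have the following properties for all $n$.*

*(i) If $\Lambda(E)>0$, then $\Im w_n>0$, and $\Lambda(E)=\mathbb E\,r_1(w_2)$.*

*(ii) If $\Lambda(E)\le0$, then $w_n$ is real, $m_n(w_{n+1})<\infty$, $w_n=E-K_n(w_{n+1})$, and*

$$\lim_{N\to\infty}\frac1N\sum_{k=n}^N\log m_k(w_{k+1})=\Lambda(E).\tag{3.5}$$

*(iii) If $\Lambda(E)<0$, then $|\omega_n(E+i\eta)-w_n|=O(\eta)$ as $\eta\downarrow0$.*

*(iv) If $\Lambda(E)=0$, then $\eta^{-1}\Im\omega_n(E+i\eta)\to\infty$ as $\eta\downarrow0$.*

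*Proof.* Fix $E$ such that all $w_n$ almost surely exist and $J(E+i\eta)\to J(E)<\infty$. By (3.2), $\Im w_{n+1}>0$ implies $\Im w_n>0$. These two events have equal probabilities, so they coincide almost surely. By ergodicity, either almost surely all $w_n$ lie in $\mathbb C^+$, or almost surely all are real.

*Case 1.* Suppose that $w_n\in\mathbb C^+$. Then

$$\log m_1(w_2)=\log\Im w_1-\log\Im w_2.$$

The negative part of this variable is integrable by (3.3), so Lemma 2.4 shows that it has mean zero. Hence $\Lambda(E)=\mathbb E\,r_1(w_2)$, which is strictly positive by (B) and Lemma 2.1.

*Case 2.* Suppose that the $w_n$ are real. For $\eta>0$, equation (3.2) gives $\log m_1(\omega_2)\le\log\Im\omega_1-\log\Im\omega_2$. The two terms on the right are bounded and identically distributed, so

$$\mathbb E\log m_1(\omega_2(E+i\eta))\le0.$$

Apply Fatou's lemma to $\log m_1(\omega_2)+C+2\log|\omega_2+i|\ge0$. Using the convergence of $J$ and the lower semicontinuity of $m_1$, we obtain

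$$\Lambda(E)=\mathbb E\log m_1(w_2)\le\mathbb E\liminf_{k\to\infty}\log m_1(\omega_2(E+i/k))\le0.$$

Thus the sign of $\Lambda(E)$ distinguishes the two cases, which proves (i). Moreover, $m_1(w_2)$ is almost surely finite, and $m_1(\omega_2(E+i/k))$ is bounded along a subsequence. By (2.2), we can pass to the limit in (3.1) along this subsequence. Birkhoff's theorem gives (3.5), and (ii) follows.

It remains to prove (iii) and (iv). Put

$$S_n=\sum_{N\ge n}\ \prod_{k=n}^{N-1}m_k(w_{k+1}),\qquad\text{so that}\qquad S_n=1+m_n(w_{n+1})S_{n+1}.$$

Let $\Lambda(E)<0$. Then $S_n<\infty$ by (3.5). For $z=E+i\eta$, consider the discs

$$U_n=\{w\in\mathbb C^+:\ |w-w_n|^2\le S_n\eta\,\Im w\}.$$

Take $w\in U_{n+1}$ and put $b=K_n(w_{n+1})-K_n(w)$. Then $\Im b=m_n(w)\Im w$, and (2.2) yields $|b|^2\le(S_n-1)\eta\,\Im b$. Since $f_n(w)-w_n=b+i\eta$, the Schwarz inequality gives

$$|f_n(w)-w_n|^2\le\Big(\frac{|b|^2}{\Im b}+\eta\Big)(\Im b+\eta)\le S_n\eta\,\Im f_n(w).$$

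Hence $f_n(U_{n+1})\subset U_n$. The point $w_{N+1}+iS_{N+1}\eta$ belongs to $U_{N+1}$ and has imaginary part at least $\eta$. By Proposition 3.1, $\omega_n(z)\in U_n$. Therefore $|\omega_n(z)-w_n|\le S_n\eta$, which is (iii).

Let $\Lambda(E)=0$. The event $S_1<\infty$ is shift-invariant. If it had probability one, then $\log S_1-\log S_2>\log m_1(w_2)$, and Lemma 2.4 would give $\Lambda(E)<0$. So $S_n=\infty$ almost surely. Iterating (3.2) and using lower semicontinuity, we get

$$\liminf_{\eta\downarrow0}\eta^{-1}\Im\omega_n(E+i\eta)\ge S_n,$$

which is (iv). ∎

**Corollary 3.4.** *Almost surely, the density of the absolutely continuous part of $\rho$ is positive almost everywhere on $\{\Lambda>0\}$ and zero almost everywhere else. This part is nonzero if and only if $\Lambda(z)>0$ for some $z\in\mathbb C^+$. In particular, it is nonzero whenever $\mu_1$ has an absolutely continuous part with positive probability.*

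*Proof.* The density equals $\pi^{-1}\Im w_1/|w_1|^2$, so the first claim follows from Theorem 3.3 and Fubini's theorem. The second follows from Proposition 3.2.

If $\mu_1$ has an absolutely continuous part, then $\Im K_1(x+i0)<0$ on a set of positive measure. Since $-\Im K_1(x+iy)\le y\,m_1(x)$, we have $m_1=\infty$ on that set. Hence $\ell_1=\infty$ on $\mathbb C^+$. ∎

**Remark 3.1.** If (B) fails, then $r_n=0$, and $-\Lambda/2$ is the usual Lyapunov exponent of a Jacobi matrix. In that case $\Lambda$ is never positive. It is the defect $r$ that opens up a region $\Lambda>0$.

## 4. Free products of graphs

Let $(\mathcal G_j,e_j)$, $j=1,2$, be connected, locally finite rooted graphs without loops, each with at least two vertices. We allow real symmetric edge weights and assume that the adjacency operators are bounded. Let $\mu$ and $\nu$ be their spectral distributions at the roots. *From now on we assume that the support of $\mu$ or of $\nu$ has at least three points.*

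Let $D_j$ be the adjacency operator of $\mathcal G_j\setminus\{e_j\}$, and let $b_j$ be the vector of weights of the edges at $e_j$. The $K$-transforms of $\mu$ and $\nu$ are

$$K^{(j)}(w)=\langle(w-D_j)^{-1}b_j,b_j\rangle.$$

We use the notation $m^{(j)},\ell^{(j)},r^{(j)}$ accordingly, and put $\bar1=2$, $\bar2=1$.

The vertices of $\mathcal G_1*\mathcal G_2$ are words whose letters are non-root vertices, taken alternately from the two graphs. Every word $y$ which does not end with a letter from $\mathcal G_j$ is the root of a copy of $\mathcal G_j$. This copy consists of $y$ and the words $ya$, $a\in\mathcal G_j\setminus\{e_j\}$. The adjacency operator $A$ has distribution $\mu\boxplus\nu$ at the empty word $e$.

By a *potential* we mean a stationary real sequence $(v_n)_{n\ge0}$ which is ergodic under the shift by two steps and satisfies $\mathbb E\log(1+|v_0|)<\infty$. We study the self-adjoint operator

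$$H=A+V,\qquad(V\psi)(x)=v_{|x|}\psi(x).$$

By Proposition 3.1, the equations

$$\omega_n^{(j)}=z-v_n-K^{(\bar j)}\big(\omega_{n+1}^{(\bar j)}\big),\qquad n\ge0,\tag{4.1}$$

have a unique solution in $\mathbb C^+$. Let $x$ be a word of length $n\ge1$ ending in $\mathcal G_j$, and restrict $H$ to the words beginning with $x$. By the Schur complement formula, the reciprocal Green functions of these restrictions at $x$ satisfy (4.1), so they equal $\omega_n^{(j)}$. Likewise,

$$\langle(z-H)^{-1}\delta_e,\delta_e\rangle^{-1}=\omega_0^{(1)}+\omega_0^{(2)}-z+v_0.\tag{4.2}$$

For $v=0$ the solution of (4.1) is $\omega_n^{(j)}=F_j$. These are the subordination functions appearing in (1.1), with $F_{\mu\boxplus\nu}=F_\mu\circ F_1=F_\nu\circ F_2$.

The system (4.1) consists of two chains of the form (3.1). Choosing one of them by an independent fair coin, we obtain a stationary ergodic sequence satisfying (A) and (B). Therefore Theorem 3.3 holds for both chains, with

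$$\Lambda=\tfrac12\sum_{j=1,2}\mathbb E\,\ell^{(j)}\big(\omega_1^{(j)}\big).\tag{4.3}$$

By (4.2), the conclusions of Corollary 3.4 hold for the spectral distribution of $H$ at $e$.

**Example 4.1.** Let $\mathcal G_1=\mathcal G_2=\mathbb Z$. The free product is the $4$-regular tree, and $|x|$ is the number of syllables of $x\in\mathbb Z*\mathbb Z$. Since $\mu$ is the arcsine law, $H$ has absolutely continuous spectrum for every potential, however strong. This is in contrast with the potentials depending on the graph distance considered in [3].

For finite graphs there is a transition. We first show that the absolutely continuous phase is stable.

**Theorem 4.1.** *Let the graphs be finite. Suppose that potentials $v^{(k)}$ converge to a potential $v$ in finite-dimensional distributions, and that the variables $\log(1+|v_0^{(k)}|)$ are uniformly integrable. If an interval $I$ meets $\{\Lambda>0\}$ in a set of positive measure, then the same is true for the exponent $\Lambda_k$ of $v^{(k)}$, for all large $k$.*

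*Proof.* By Proposition 3.1, $\omega_1^{(j)}(z)$ is a continuous function of $(v_n)$ in the product topology. By (2.3), for fixed $z$ we have $|\ell^{(j)}(\omega_1^{(j)}(z))|\le C+2\log(1+|v_1|)$. Hence $\Lambda_k(z)\to\Lambda(z)$ for every $z\in\mathbb C^+$.

Let $r_*$ be a common bound for $r^{(1)}$ and $r^{(2)}$. Choose an interior point $E$ of $I$ with $\Lambda(E+i\eta)\to\Lambda(E)>0$. For small $\eta$, the point $z=E+i\eta$ satisfies $\Lambda(z)>r_*P_z(\mathbb R\setminus I)$. The same inequality then holds for $\Lambda_k(z)$ when $k$ is large. On the other hand, Theorem 3.3(i) and (3.4) give $\Lambda_k(z)\le r_*P_z(\{\Lambda_k>0\})$. So $\{\Lambda_k>0\}$ meets $I$ in positive measure. ∎

In particular, for every potential $v$, bounded or not, an interval carrying absolutely continuous mass of $\mu\boxplus\nu$ carries absolutely continuous spectrum of $A+\varepsilon V$ for small $\varepsilon$.

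For independent potentials, $\Lambda$ determines the spectral type of the whole operator.

**Theorem 4.2.** *Let the graphs be finite, and let the $v_n$ be independent with a common absolutely continuous law. Then, almost surely, the spectral measure of $H$ is carried by the set where $\Lambda$ is defined, and it is*

*(i) purely absolutely continuous on $\{\Lambda>0\}$,*

*(ii) pure point on $\{\Lambda<0\}$,*

*(iii) purely singular continuous, possibly zero, on $\{\Lambda=0\}$.*

*Moreover, every eigenfunction $\psi$ with eigenvalue $E$ satisfies*

$$\lim_{N\to\infty}\frac1N\log\sum_{|x|=N}|\psi(x)|^2=\Lambda(E).\tag{4.4}$$

*Proof.* Let $\Pi_n$ be the finite rank projection onto the words of length $n$, and let $\tau_n$ be the measure $\operatorname{Tr}(\Pi_n1_{(\cdot)}(H)\Pi_n)$. Since $\delta_e$ is not an eigenvector, the ranges of the $\Pi_n$, $n\ge1$, together form a cyclic set. It is therefore enough to study $\tau_n$ for a fixed $n\ge1$.

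Let $H_{<n}$ and $H_{>n}$ be the restrictions of $H$ to shorter and longer words. Taking a Schur complement, we get

$$M(z):=\Pi_n(z-H)^{-1}\Pi_n=(W(z)-B(z))^{-1}.$$

Here $W$ is the diagonal matrix with entries $\omega_n^{(j)}$, and

$$B(z)=\Pi_nA\Pi_n+\Pi_nA(z-H_{<n})^{-1}A\Pi_n.$$

Since $\Im B\le0$, we have

$$\|M(z)\|\le1/\min_j\Im\omega_n^{(j)}(z).\tag{4.5}$$

*Step 1: exceptional energies.* Let $\mathcal N$ consist of the eigenvalues of $H_{<n}$ and $H_{>n}$, together with the energies at which $\Lambda$ is undefined or the conclusions of Theorem 3.3 fail for some $\omega_k^{(j)}$, $k\ge n$. Almost surely $\mathcal N$ is a null set. It does not depend on $v_n$, because changing $v_n$ only adds a real constant to $\omega_n^{(j)}$.

The matrix $W-B+v_n$ does not depend on $v_n$ either, and its eigenvalues lie in $\mathbb C^+$. Hence

$$-\int\Im\operatorname{Tr}M(z)\,dv_n=\pi\operatorname{rank}\Pi_n.$$

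This means that $\int\tau_n\,dv_n$ is a multiple of Lebesgue measure. Conditioning on the other $v_k$, we conclude that $\tau_n(\mathcal N)=0$ almost surely. In what follows $E\notin\mathcal N$.

*Step 2: spectral types.* If $\Lambda(E)>0$, then $M(E+i\eta)$ stays bounded by (4.5). This proves (i).

If $\Lambda(E)\le0$, then $W-B$ tends to a real symmetric matrix $X(E)$ as $\eta\downarrow0$. Where $X(E)$ is invertible, $\Im\operatorname{Tr}M(E+i0)=0$, and such energies carry no mass. Where $X(E)$ is singular, $\|M(E+i\eta)\|\to\infty$, and such energies form a null set. Thus $\tau_n$ is singular on $\{\Lambda\le0\}$ and is carried there by the set where $X(E)$ is singular.

If $\Lambda(E)<0$ and $X(E)$ is singular, Theorem 3.3(iii) gives $\|M(E+i\eta)\|\ge c/\eta$. So $E$ is an atom of $\tau_n$. There are only countably many such $E$, which proves (ii).

If $\Lambda(E)=0$, then (4.5) and Theorem 3.3(iv) give $\eta M(E+i\eta)\to0$. So $E$ is not an atom, which proves (iii).

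*Step 3: eigenfunctions.* Choose $n\ge1$ with $\Pi_n\psi\ne0$. Then $\tau_n(\{E\})>0$, so $E\notin\mathcal N$ and $\Lambda(E)<0$. Write $w_k^{(j)}=\omega_k^{(j)}(E+i0)$. Define $\varphi=\psi$ on words of length $n$, and recursively

$$\varphi(ya)=\varphi(y)\,\big[(w_{k+1}^{(j)}-D_j)^{-1}b_j\big](a),\qquad|y|=k\ge n,\quad a\in\mathcal G_j\setminus\{e_j\}.$$

The inverse is taken on the cyclic subspace of $b_j$. It exists there because $m^{(j)}(w_{k+1}^{(j)})<\infty$. By Theorem 3.3(ii), $\varphi$ satisfies the eigenvalue equation at all words longer than $n$. Also,

$$\sum_a|\varphi(ya)|^2=m^{(j)}(w_{k+1}^{(j)})\,|\varphi(y)|^2.$$

By (3.5), $\varphi$ satisfies (4.4) and is square summable. On words longer than $n$, the difference $\psi-\varphi$ lies in the kernel of $H_{>n}-E$, which is trivial. Hence $\psi$ satisfies (4.4) as well. ∎

## 5. The mobility edge

We now single out a class of potentials for which $\Lambda$ can be read off from the free additive convolution.

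**Definition 5.1.** A potential is *of Cauchy type with width* $\gamma>0$ if

$$\mathbb E\,\Phi(-v_0,\ldots,-v_N)=\Phi(i\gamma,\ldots,i\gamma)$$

for every $N$ and every bounded continuous function $\Phi$ on $(\mathbb C^+\cup\mathbb R)^{N+1}$ which is holomorphic in the interior.

**Example 5.1.** Independent variables with law $P_{i\gamma}$ are of Cauchy type, by the Poisson formula in each variable.

So is the Maryland potential $v_n=\gamma\tan\pi(\vartheta+n\alpha)$, where $\alpha$ is irrational and $\vartheta$ is uniform on $[0,1]$. Indeed, each $-v_n$ is a Möbius function of $e^{-2\pi i\vartheta}$ which maps the unit disc onto $\mathbb C^+$ and $0$ to $i\gamma$. The mean value property then applies.

**Theorem 5.1.** *For a potential of Cauchy type with width $\gamma$ and almost every $E$,*

$$\mathbb E\,P_{\omega_n^{(j)}(E+i0)}=P_{F_j(E+i\gamma)}.\tag{5.1}$$

*Consequently, $\Lambda(E)=\Lambda_0(E+i\gamma)$, where*

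$$\Lambda_0(z)=\tfrac12\big(\ell^{(1)}(F_1(z))+\ell^{(2)}(F_2(z))\big).\tag{5.2}$$

*For finite graphs, $\Lambda(E)>0$ is equivalent to (1.4).*

*Proof.* Fix $z\in\mathbb C^+$. The finite compositions which approximate $\omega_n^{(j)}(z)$ in Proposition 3.1 are holomorphic in the variables $-v_k\in\mathbb C^+$. They are continuous up to the boundary and take values in $\mathbb C^+$. Replacing every $-v_k$ by $i\gamma$ produces approximants of $F_j(z+i\gamma)$. Hence

$$\mathbb E\exp\big(it\,\omega_n^{(j)}(z)\big)=\exp\big(itF_j(z+i\gamma)\big),\qquad t\ge0.$$

Let $z=E+i\eta$ and $\eta\downarrow0$. By dominated convergence, the two sides of (5.1) have the same characteristic function. Integrating $\log m^{(j)}$ against (5.1) and using (4.3), we obtain (5.2). The last assertion follows from (2.3). ∎

From now on we take $\Lambda(E)=\Lambda_0(E+i\gamma)$ for all real $E$.

**Theorem 5.2.** *Let the graphs be finite, and let the $v_n$ be independent with law $P_{i\gamma}$. Then equality holds in (1.4) for only finitely many $E$, and almost surely:*

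*(i) the spectrum of $H$ is $\mathbb R$, and there is no singular continuous spectrum;*

*(ii) $H$ is purely absolutely continuous where (1.4) holds, and pure point elsewhere;*

*(iii) the eigenfunctions decay as in (4.4), at the rate $\Lambda_0(E+i\gamma)$.*

*Moreover, there is a number $\gamma_c\in(0,\infty)$ such that absolutely continuous spectrum is present if and only if $\gamma<\gamma_c$.*

*Proof.* The function $\Lambda_0$ is harmonic on $\mathbb C^+$. We have $F_j(z)=z+O(1/\Im z)$ and, by (2.3), $\ell^{(j)}(w)=-2\log|w|+O(1)$ at infinity. So $\Lambda_0(E+i\gamma)$ is real-analytic in $E$ and tends to $-\infty$ as $|E|\to\infty$. It therefore has finitely many zeros. Theorem 4.2 now gives (ii), (iii) and the absence of singular continuous spectrum.

To find the spectrum, place a unit eigenvector $\varphi$ of $D_1$, with eigenvalue $t$, on one copy of $\mathcal G_1\setminus\{e_1\}$ among the words of length $n$. The vector $\chi=A\varphi-t\varphi$ is supported on words of lengths $n\pm1$, and

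$$(H-v_n-t)(\varphi-V^{-1}\chi)=-(A-v_n-t)V^{-1}\chi.$$

Almost surely, for every interval with rational endpoints, there are indices $n$ with $v_n+t$ in that interval and both $|v_{n\pm1}|$ arbitrarily large. Hence the spectrum is $\mathbb R$.

Finally, consider the set of $\gamma>0$ for which $\Lambda_0$ is somewhere positive on the line $\Im z=\gamma$. This set is open, and it is bounded by the asymptotics above. If $\Lambda_0\le0$ on a horizontal line, then $\Lambda_0\le0$ above it, by the Poisson formula.

It remains to see that the set is nonempty. By [5, Theorem 4.1], the free additive convolution of two measures which are not point masses has a nonzero absolutely continuous part. Since $\Lambda_0$ is the exponent of the zero potential, Corollary 3.4 and (4.2) show that it is positive somewhere in $\mathbb C^+$. Thus the set is an interval $(0,\gamma_c)$. ∎

In other words, the phase boundary in the $(E,\gamma)$-plane is the zero set of the single harmonic function $\Lambda_0$.

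**Example 5.2.** Let both graphs be cycles of length four, so that their free product is the Cayley graph of $\mathbb Z_4*\mathbb Z_4$. Then

$$K^{(j)}(w)=\frac{2w}{w^2-2},\qquad s_j=2,\qquad p_j(w)=w^2-2,\qquad q_j(w)=w+i\sqrt2.$$

The common value $F$ of $F_1$ and $F_2$ at $E+i\gamma$ is the root in $\mathbb C^+$ of $F^3=(E+i\gamma)(F^2-2)$. The absolutely continuous phase is given by

$$\sqrt2\,|F+i\sqrt2|>|F^2-2|.$$

At $E=0$ we have $F=iy$ with $\gamma=y^3/(y^2+2)$, and the inequality reduces to $y<\sqrt2$. Thus the transition at the center of the spectrum occurs exactly at $\gamma=1/\sqrt2$.

## 6. Critical behavior

We keep the assumptions of Theorem 5.2. By (4.4), the decay rate of eigenfunctions tends to zero at a mobility edge. We now describe how the spectral density vanishes on the other side.

**Theorem 6.1.** *Let $\Lambda(E_c)=0$. Let $E\to E_c$ through energies at which $\Lambda(E)>0$ and at which Theorem 3.3 and (5.1) hold. Then*

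$$-\Lambda(E)\log\Im\omega_n^{(j)}(E+i0)$$

*converges in distribution to the exponential law with mean $\kappa/2$, where $\kappa>0$ is given by (6.4). The same holds with $\Im\omega_n^{(j)}$ replaced by the density of the measure whose reciprocal Cauchy transform is $\omega_n^{(j)}$.*

*Proof.* We work on two copies of the closed upper half-plane. On the $j$-th copy, $m,\ell,r$ stand for $m^{(j)},\ell^{(j)},r^{(j)}$. Let $T$ send a point $w$ of the $j$-th copy to the point $E+i\gamma-K^{(j)}(w)$ of the other copy. The points $F_j=F_j(E+i\gamma)$ form a cycle of $T$.

Extend the potential to $n\in\mathbb Z$. Let $j_k$ alternate between $1$ and $2$, with $j_0$ chosen by an independent fair coin. Put $W_k=\omega_{-k}^{(j_k)}(E+i0)$, viewed in the $j_k$-th copy. This is a stationary Markov chain, with

$$W_{k+1}=TW_k-i\gamma-v_{-k-1}.\tag{6.1}$$

If $h$ is the Poisson integral of its boundary values, then $\mathbb E(h(W_{k+1})\mid W_k)=h(TW_k)$. Moreover, by (5.1) and Jensen's inequality, the moments of $|h(W_k)|$ are bounded by those of $|h|$ under the laws $P_{F_j}$. All bounds below are uniform for $E$ near $E_c$.

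*Step 1: a corrector.* For $w$ in the $j$-th copy, not a pole of $K^{(j)}$, put

$$u(w)=\tfrac12\ell(F_j)+\sum_{k\ge0}\big(\ell(T^kw)-\ell(T^kF_j)\big).$$

For $k\ge2$, the points $T^kw$ lie in a fixed compact subset of $\mathbb C^+$. By Proposition 3.1, the corresponding terms are uniformly $O(\theta^k)$.

The first two terms are logarithms of moduli of rational functions with no zeros or poles in $\mathbb C^+$. On $\mathbb R$ they are bounded by $C(1+|\log m|)$, since $|K^{(j)}|^2\le s_jm^{(j)}$. Thus $u$ is the Poisson integral of its boundary values, and each moment of $u(W_k)$ is bounded. Also, $u$ is jointly continuous in $(E,w)$, and

$$u-u\circ T=\ell-\Lambda.$$

Define $Z_k=\log\Im W_k+u(W_k)$ and $\Delta_{k+1}=u(W_{k+1})-u(TW_k)$. The $\Delta_k$ are martingale differences with bounded moments. Since $\Im W_{k+1}=m(W_k)\Im W_k$, we have

$$Z_{k+1}-Z_k=\Lambda-r(W_k)+\Delta_{k+1}.\tag{6.2}$$

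By Theorem 3.3(i),

$$\mathbb E\,r(W_k)=\Lambda.\tag{6.3}$$

*Step 2: the limiting chain.* The laws of $W_0$ are tight, because $\mathbb E\log|W_0+i|$ is bounded. On at least one copy, $r$ is positive off the real line. By (6.3), every limit law on that copy is carried by $\mathbb R$, and by (6.1) the same is true on the other copy. Formula (5.1) identifies these limit laws as $P_{F_j(E_c+i\gamma)}$.

Hence $(W_k)$ converges in finite-dimensional distributions to the real stationary chain $(X_k)$ given by (6.1) at $E=E_c$. This chain is ergodic, since its transition densities are positive. The $\Delta_k$ converge jointly to the corresponding differences for $(X_k)$. We put

$$\kappa=\mathbb E\big(u(X_1)-u(TX_0)\big)^2,\qquad\text{evaluated at }E=E_c.\tag{6.4}$$

If $\kappa=0$, then $u$ is constant on each copy. So is $\ell=u-u\circ T+\Lambda$, contrary to (2.3). Thus $\kappa>0$.

*Step 3: two estimates.* Fix $t\ne0$ and put $\phi=\mathbb E\,e^{it\Lambda Z_0}$.

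By Lemma 2.2, $r(W_0)\le C\min(1,\Im W_0)$, and $\Im W_0\to0$ in probability. Therefore $r(W_0)$ and $r(W_0)\log^+(1/\Im W_0)$ tend to zero in $L^2$. The variables $u(W_0)$ and $\log^+\Im W_0$ are bounded in $L^2$. Hence $\mathbb E(r(W_0)|Z_0|)\to0$, and (6.3) gives

$$\mathbb E\big(e^{it\Lambda Z_0}r(W_0)\big)=\Lambda+o(\Lambda).\tag{6.5}$$

Next, $\Lambda(Z_k-Z_0)\to0$ in probability for each fixed $k$. By stationarity and uniform integrability, for every fixed $N$,

$$\mathbb E\big(e^{it\Lambda Z_0}\Delta_1^2\big)=\mathbb E\Big(e^{it\Lambda Z_0}\,\frac1N\sum_{k=1}^N\Delta_k^2\Big)+o(1).$$

By Step 2 and the ergodic theorem, $\mathbb E\,|N^{-1}\sum_{k\le N}\Delta_k^2-\kappa|$ tends to zero when first $E\to E_c$ and then $N\to\infty$. Consequently,

$$\mathbb E\big(e^{it\Lambda Z_0}\Delta_1^2\big)=\kappa\phi+o(1).\tag{6.6}$$

*Step 4: the limit law.* Stationarity gives

$$\mathbb E\Big(e^{it\Lambda Z_0}\big(e^{it\Lambda(Z_1-Z_0)}-1\big)\Big)=0.$$

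Expand the inner exponential to second order. The remainder is $O(\Lambda^3)$, because $Z_1-Z_0$ has a bounded third moment. Using (6.2), (6.5) and (6.6), we obtain

$$it\Lambda^2(\phi-1)-\tfrac12t^2\Lambda^2\kappa\,\phi=o(\Lambda^2).$$

Therefore $\phi\to(1+it\kappa/2)^{-1}$, so $-\Lambda Z_0$ has the asserted limit law.

Since $Z_1-Z_0$ is tight, the limit is the same for both values of $j_0$. Finally, $u(W_0)$ and $\log|W_0|$ are tight. So we may replace $Z_0$ by $\log\Im W_0$, or by the logarithm of the density $\pi^{-1}\Im W_0/|W_0|^2$. ∎

**Remark 6.1.** At a simple zero $E_c$ of $\Lambda$, the localization length $1/|\Lambda(E)|$ diverges like $|E-E_c|^{-1}$. On the other side, the logarithm of the density is typically of order $-|E-E_c|^{-1}$. The density thus vanishes faster than any power of the distance to the edge.

**Remark 6.2.** For independent potentials other than Cauchy ones, we do not know whether $\{\Lambda=0\}$ can have positive measure. By Theorem 4.2, this is the only way in which singular continuous spectrum could appear.
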